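\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\co}{\mathrm{co}(C)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DK}{{}^C\mathcal{M}(H)_H}
\newcommand{\cf}[1]{_{\langle #1\rangle}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Total integrals, Matsushima's criterion and the vanishing theorem
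for quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The noncommutative affineness criterion takes the existence of a
total integral as a hypothesis. We show that slow growth of a Hopf algebra
can be used to produce such an integral, and to bound the obstruction when
there is none. Let $C$ be a quotient of a Hopf algebra $H$. If $H$ has
subexponential growth and $C$ is a co-Frobenius Hopf algebra, or more
generally a Hopf algebra of reductive type, then there exists a total
integral $C\to H$. Hence $H$ is a faithfully flat $C$-Galois extension of
its coinvariants. This gives a quantum Matsushima criterion. We then prove
a quantum Grothendieck vanishing theorem: if $H$ is an affine domain of
finite Gelfand--Kirillov dimension, then
$$R^i\Ind_C^H=0\qquad\mbox{for all } i>\GK H-\GK C,$$
provided that $C$ is a coquasitriangular or ad-locally finite quotient Hopf
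algebra, or that $H$ satisfies a polynomial identity and $C$ is any
quotient module coalgebra. Examples show that the first theorem fails
without the growth condition, and that both fail for a quotient module
coalgebra of $\mathcal O_q(SL_2)$ when $q$ is not a root of unity.
\end{abstract}

\section{Introduction}

Let $K$ be a closed subgroup of an affine algebraic group $G$. Three
theorems relate the representations of $K$ to the geometry of $G/K$.
\begin{itemize}
\item[(I)] Induction from $K$ to $G$ is exact if and only if $G/K$ is
affine (Cline, Parshall and Scott \cite{CPS}, Oberst \cite{Ob}).
\item[(II)] If $K$ is reductive then $G/K$ is affine, and the converse
holds when $G$ is reductive (Matsushima \cite{Ma}; in positive
characteristic Richardson \cite{Ri}, using Haboush's theorem \cite{Ha}).
\item[(III)] For every $K$, the derived functors of induction vanish in
degrees greater than $\dim G/K$ (Grothendieck's vanishing theorem, see
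\cite[I.5.12]{Ja}).
\end{itemize}
The first has a noncommutative form, expressed in terms of Doi's total
integrals \cite{Doi}. It is the following theorem of Schneider \cite{Sch},
which we state with the choice of sides made in \cite{MM}.

\begin{theorem}\label{th:sch}
Let $C$ be a Hopf algebra with bijective antipode over a field, $A$ a left
$C$-comodule algebra, $B=A^{\co}$, and let
$\mathrm{can}:A\ot_BA\to C\ot A$ be the map
$a\ot b\mapsto b\cf{-1}\ot ab\cf0$. The following are equivalent:
\begin{enumerate}
\item $\mathrm{can}$ is surjective and there is a total integral, that is,
a colinear map $\varphi:C\to A$ with $\varphi(1)=1$;
\item $-\ot_BA:\cM_B\to{}^C\cM_A$ is an equivalence;
\item $\mathrm{can}$ is bijective and $A$ is a faithfully flat left
$B$-module.
\end{enumerate}
\end{theorem}

Menini and Militaru \cite{MM} defined total integrals for any
Doi--Koppinen datum $(H,A,C)$, and extended the implication
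$1)\Rightarrow 2)$ to quantum Yetter--Drinfel'd modules. In these criteria
the integral has to be supplied. Consider the case which motivates them,
where $A=H$ is a Hopf algebra and $C$ is a quotient of $H$. There the
canonical map is always surjective, so the integral is the whole problem.
For algebraic groups, (II) says when it exists, and (III) says how far
exactness can fail otherwise. The usual proofs of (II) and (III) depend on
invariant theory and on affine open coverings, and neither is available for
a noncommutative $H$. We shall prove quantum versions of both by counting
dimensions.

The first part of the paper deals with (II). In Definition~\ref{de:red} we
introduce Hopf algebras \emph{of reductive type}. They include all Hopf
algebras with a nonzero integral, and the coordinate algebras of connected
reductive groups in odd characteristic. Theorem~\ref{th:aff} states that
\emph{if $H$ has subexponential growth and $C$ is a quotient Hopf algebra
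of reductive type, then there is a total integral $C\to H$}. No chain
condition is imposed on $H$. Corollary~\ref{co:mats} is the resulting
Matsushima criterion: if $H$ itself has a nonzero integral, then the
quantum homogeneous space is affine exactly when $C$ has one.

The second part deals with (III). Theorem~\ref{th:van} states that
\emph{for an affine Hopf domain $H$ of finite Gelfand--Kirillov dimension,
the derived functors of induction from $C$ to $H$ vanish in degrees greater
than $\GK H-\GK C$}, in two situations. In one, $H$ satisfies a polynomial
identity and $C$ is an arbitrary quotient module coalgebra. This is the
situation of quantum groups at roots of unity. In the other, $H$ is subject
to no further condition, while $C$ is a quotient Hopf algebra which is
coquasitriangular or has a locally finite adjoint action. The proof turns
one cohomology class of degree $i$ into a large space of sections of an
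equivariant bundle of small rank, and compares this with an upper bound for
such spaces. Some restriction is unavoidable: Example~\ref{ex:podles} gives
a quotient module coalgebra of $\mathcal O_q(SL_2)$ for which no derived
functor vanishes. We have not settled the case of an arbitrary quotient
Hopf algebra.

Let us indicate the closest earlier results. For cosemisimple $C$ a total
integral always exists. For co-Frobenius $C$, Beattie, D\u asc\u alescu and
Raianu \cite{BDR} proved that a surjective canonical map is bijective, but
this does not yield a total integral (see Example~\ref{ex:BE}). For finite
dimensional $H$, Theorem~\ref{th:aff} follows from the Nichols--Zoeller
theorem \cite{NZ}. For finite dimensional $C$ it follows from a theorem of
Skryabin \cite{Sk11}: if $H$ grows subexponentially, then equivariant
modules over an $H$-semiprime artinian module algebra are projective. What
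is new in Theorem~\ref{th:aff} is therefore the case of infinite
dimensional $C$. The idea that the non-projective part of a tensor power
becomes negligible occurs in the work of Etingof and Ostrik \cite{EO}, and
the use of Steinberg modules goes back to \cite{Ha}. For residually finite
dimensional noetherian $H$, Skryabin \cite{Sk26} has shown that coflatness
over $C$ implies faithful coflatness, which is a sharper form of (I).
Vanishing theorems for induction from quantum Borel subgroups were obtained
in \cite{APW} and \cite{PW}, using the structure theory of those particular
quantum groups.

\section{Preliminary results}

We work over a field $k$, and all Hopf algebras are assumed to have a
bijective antipode $S$. For the domains of Section~\ref{se:van} this is
automatic, see \cite{Sci}. Comodules are left comodules. We omit the
summation sign in Sweedler's notation, writing
$\Delta(h)=h_{(1)}\ot h_{(2)}$ and $\rho(m)=m\cf{-1}\ot m\cf0$.

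We shall use two standard facts on comodules over a coalgebra $C$. If $X$
is finite dimensional, then $\Ext^i_C(X,-)$ commutes with direct sums and
directed unions. A comodule $M$ is injective if $\Ext^1_C(X,M)=0$ for all
finite dimensional $X$.

A Hopf algebra is \emph{co-Frobenius} if there is a nonzero integral on it.
This happens if and only if the injective hull of the trivial comodule is
finite dimensional, and then injective comodules are projective (see
\cite{DNR}, \cite{AD}).

\subsection{Doi--Koppinen modules and induction}

Let $H$ be a Hopf algebra. A \emph{quotient module coalgebra} of $H$ is a
quotient $\pi:H\to C$ by a right ideal which is also a coideal. Then
$(H,H,C)$ is a Doi--Koppinen datum. The objects of $\DK$ will be called
\emph{Hopf modules}. They are the right $H$-modules $M$ with a $C$-coaction
such that
$$\rho(mh)=m\cf{-1}\cdot h_{(1)}\ot m\cf0h_{(2)}.$$
They form a Grothendieck category, and $H$ is one of them.

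For a $C$-comodule $X$ and an $H$-comodule $V$, we make $X\ot V$ a
$C$-comodule by
$$\rho(x\ot v)=x\cf{-1}\cdot v\cf{-1}\ot x\cf0\ot v\cf0 .$$
In particular $X\ot H$ is a Hopf module, with $H$ acting on the last
factor. The exact functor $X\mapsto X\ot H$ is left adjoint to the
forgetful functor (see \cite{MM}). Consequently an injective Hopf module is
an injective comodule.

We view $k$ as a comodule through the grouplike element $\pi(1)$, and put
$$\cH^i(M)=\Ext^i_C(k,M),\qquad
M^{\co}=\cH^0(M)=\{m\mid\rho(m)=\pi(1)\ot m\}.$$

\begin{lemma}\label{le:basic}
Let $V$ be an $H$-comodule and $M$ a Hopf module.
\begin{enumerate}
\item The $C$-comodule $C\ot V$ is injective.
\item The Hopf module $V\ot H$ is a direct sum of copies of $H$.
\item The formula $\lambda_h(m\ot a)=mS(h_{(1)})\ot h_{(2)}a$ defines a
left action of $H$ on $M\ot H$ by endomorphisms of Hopf modules. If $|H|$
denotes the vector space $H$, so that $M\ot|H|$ is a direct sum of copies
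of $M$, then
$$\tau:M\ot|H|\to M\ot H,\qquad \tau(m\ot h)=\lambda_h(m\ot1),$$
is an isomorphism of $C$-comodules. Hence
$\cH^i(M\ot H)\cong\cH^i(M)\ot H$ as left $H$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The map $c\ot v\mapsto c\cdot v\cf{-1}\ot v\cf0$ is a colinear map onto
the cofree comodule on $V$. Its inverse is
$c\ot v\mapsto c\cdot S(v\cf{-1})\ot v\cf0$.

2. The map $v\ot h\mapsto v\cf0\ot v\cf{-1}h$ is a morphism of Hopf modules
to $|V|\ot H$. Its inverse is $v\ot h\mapsto v\cf0\ot S^{-1}(v\cf{-1})h$.

3. Clearly $\lambda_h$ is right $H$-linear and
$\lambda_h\lambda_{h'}=\lambda_{hh'}$. It is colinear because
\begin{align*}
\rho\bigl(\lambda_h(m\ot a)\bigr)
&=m\cf{-1}\cdot S(h_{(2)})h_{(3)}a_{(1)}\ot m\cf0S(h_{(1)})\ot h_{(4)}a_{(2)}\\
&=m\cf{-1}\cdot a_{(1)}\ot\lambda_h(m\cf0\ot a_{(2)}).
\end{align*}
The inverse of $\tau$ is $m\ot h\mapsto mh_{(1)}\ot h_{(2)}$.
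\end{proof}

The \emph{induction functor} $\Ind_C^H=H\,\square_C-$ is the right adjoint
of restriction from $H$-comodules to $C$-comodules. The formula
$h\ot x\mapsto x\ot S^{-1}(h)$ gives a natural map
$\Ind_C^HX\to(X\ot H)^{\co}$. By the proof of Lemma~\ref{le:basic}(1) it is
bijective for $X=C$. Both sides are left exact and commute with direct
sums, so it is always bijective. Since $-\ot H$ is exact and preserves
injective comodules, we obtain
\begin{equation}\label{eq:ind}
R^i\Ind_C^HX\cong\cH^i(X\ot H).
\end{equation}

\subsection{Growth}\label{se:growth}

An algebra $H$ has \emph{subexponential growth} if
$(\dim D^n)^{1/n}\to1$ for every finite dimensional subspace $D$
containing $1$.

Suppose now that the Hopf algebra $H$ is affine, that is, finitely
generated as an algebra. Fix a finite dimensional subcoalgebra $D$ which
contains $1$ and generates $H$, and put
$$H_n=D^n,\qquad g(n)=\dim H_n,\qquad c(n)=\dim\pi(H_n).$$
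Each $H_n$ is a subcoalgebra. We also fix $s\ge1$ with
$S(D)\subseteq H_s$, so that $S(H_n)\subseteq H_{sn}$. The
Gelfand--Kirillov dimensions are
$$\GK H=\limsup\frac{\log g(n)}{\log n},\qquad
\GK C=\limsup\frac{\log c(n)}{\log n}.$$
The second is the dimension of $C$ as an $H$-module. When $C$ is a quotient
Hopf algebra, it is also the dimension of $C$ as an algebra. A domain of
finite Gelfand--Kirillov dimension is a left and right Ore domain
\cite{MR}.

\begin{lemma}\label{le:tors}
Let $H$ be an affine domain, $T$ a torsion right $H$-module and
$U\subseteq T$ a finite dimensional subspace. There is a constant $a$ such
that $\dim UH_n\le a\,g(2n)/n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $U=ku$ and $uz=0$, where $0\ne z\in H_e$. Put $H_m=0$
for $m<0$. For $n<m\le2n$ we have
$\dim uH_n\le\dim H_m/zH_{m-e}=g(m)-g(m-e)$. Adding these $n$ inequalities
gives $n\dim uH_n\le e\,g(2n)$.
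\end{proof}

\begin{lemma}\label{le:num}
Let $H$ be affine with $\GK H<\infty$, and let $i\ge0$. Suppose that for
some integer $a\ge2$ and all large $n$
\begin{equation}\label{eq:num}
n^i\,c(n)\le a\Bigl(\frac{g(an)}{g(n)}\Bigr)^i g(an).
\end{equation}
Then $i\le\GK H-\GK C$.
\end{lemma}

\begin{proof}
Write $d=\GK H$, $d'=\GK C$, and fix $0<\epsilon<1$. There are arbitrarily
large $N$ with $c(N)\ge N^{d'-\epsilon}$. For such an $N$ let
$m=\lfloor\epsilon\log_aN\rfloor$. If $N$ is large, then
$$\prod_{l=0}^{m-1}\frac{g(a^{l+1}N)}{g(a^lN)}\le g(a^mN)
\le N^{(1+\epsilon)(d+\epsilon)}.$$
So one of the factors is at most $N^{(1+\epsilon)(d+\epsilon)/m}$, and this
is bounded by a constant $L$ independent of $N$. Applying \eqref{eq:num} to
the corresponding $n=a^lN$, we get
$N^{i+d'-\epsilon}\le aL^iN^{(1+\epsilon)(d+\epsilon)}$. Let $N\to\infty$
and then $\epsilon\to0$.
\end{proof}

\section{Total integrals for quantum subgroups of reductive type}

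In this section $C$ is a quotient Hopf algebra of $H$. The letter $Y$
denotes a finite dimensional subcomodule of $C$ containing $1$. We shall
first construct a total integral on each such $Y$ separately.

\begin{definition}\label{de:red}
A finite dimensional $C$-comodule $P$ is called $Y$-split if, for every
finite dimensional comodule $W$, the map
$$W\ot P\to Y\ot W\ot P,\qquad m\mapsto1\ot m,$$
has a colinear retraction. The Hopf algebra $C$ is of reductive type if for
every $Y$ there is a finite dimensional comodule $Z$ with the following
property: each finite dimensional comodule having $Z$ as a subquotient has
a nonzero $Y$-split direct summand.
\end{definition}

Finite direct sums of $Y$-split comodules are $Y$-split. If $P$ is
$Y$-split, then so is $W\ot P\ot W'$ for all finite dimensional $W$
and $W'$.

\begin{examples}\label{ex:red}
1. Every co-Frobenius Hopf algebra is of reductive type. Take for $Z$ the
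injective hull of $k$. Since $Z$ is injective and projective, it is a
direct summand of any comodule of which it is a subquotient. It is
$Y$-split because $W\ot Z$ is injective, the functor $W\ot-$ having an
exact left adjoint. This class contains the finite dimensional and the
cosemisimple Hopf algebras. It also contains the complex quantized
coordinate algebras $\mathcal O_\epsilon(G)$ at roots of unity, under the
usual conditions on the order (see \cite{AD}).

2. Let $k$ be algebraically closed of characteristic $p>0$, and let $K$ be
a connected reductive group. Assume that $p$ is odd, or that $K$ is
semisimple and simply connected, so that the Steinberg modules $St_r$ are
defined. Then $\mathcal O(K)$ is of reductive type.

To see this we use \cite[II.3.18, II.4.5, II.4.13, II.10.2]{Ja}. The module
$St_r$ is a Weyl module, and it is induced from a character $\sigma_r$ of a
Borel subgroup, with $\langle\sigma_r,\alpha^\vee\rangle=p^r-1$ for all
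simple roots $\alpha$. Given $Y$, put $\bar Y=Y/k1$, and choose $r$ so
large that $\sigma_r+\mu$ is dominant for every weight $\mu$ of $\bar Y^*$.
By the tensor identity and Kempf's theorem, $\bar Y^*\ot St_r$ has a good
filtration. Hence
$$\Ext^1_K(\bar Y\ot St_r,St_r)=\Ext^1_K(St_r,\bar Y^*\ot St_r)=0.$$
So $St_r\to Y\ot St_r$ splits. As the tensor product is symmetric, $St_r$
is $Y$-split.

Over the Frobenius kernel $K_r$, the module $St_r$ is simple, projective
and injective. Therefore, for any finite dimensional $K$-module $V$, the
composite of the natural $K$-maps
$$St_r\ot\Hom_{K_r}(St_r,V)\to V\to St_r\ot\Hom_{K_r}(V,St_r)^*$$
is bijective. The first term is thus a $Y$-split summand of $V$. It is
nonzero if $St_r$ is a subquotient of $V$, so we may take $Z=St_r$.
\end{examples}

A $Y$-split summand of an $H$-comodule is in general only a
$C$-subcomodule. The key point is that in a high tensor power it becomes
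large enough to contain an $H$-subcomodule.

\begin{proposition}\label{pr:key}
Let $V$ be a finite dimensional $H$-comodule, and let $D\subseteq H$ be a
finite dimensional subspace with $\rho(V)\subseteq D\ot V$. Suppose that
$V=P\oplus X$ as a $C$-comodule, where $P$ is $Y$-split, and that
\begin{equation}\label{eq:key}
(\dim X)^n\,\dim D^n<(\dim V)^n
\end{equation}
for some $n$. Then there is a $C$-colinear map $\varphi_Y:Y\to H$ with
$\varphi_Y(1)=1$.
\end{proposition}

\begin{proof}
Put $U=V^{\ot n}$. Expanding the tensor power gives a decomposition of
$C$-comodules $U=N\oplus X^{\ot n}$, where $N$ is the sum of the terms with
at least one factor $P$. Thus $N$ is $Y$-split. Let $p:U\to X^{\ot n}$ be
the projection, and consider
$$U\to H\ot|X^{\ot n}|,\qquad u\mapsto u\cf{-1}\ot p(u\cf0),$$
formed with the $H$-coaction of $U$. This is an $H$-colinear map to a
cofree $H$-comodule, and its image lies in $D^n\ot X^{\ot n}$. By
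\eqref{eq:key} its kernel $U_0$ is a nonzero $H$-subcomodule of $U$.
Applying $\varepsilon\ot\mathrm{Id}$ we see that $p(U_0)=0$, that is,
$U_0\subseteq N$.

A retraction of $N\to Y\ot N$ now restricts to a $C$-colinear map
$$r:Y\ot U_0\to U\qquad\mbox{with}\qquad r(1\ot u)=u.$$
Let $U_0^*$ be the dual $H$-comodule, taken on the side for which the
canonical element $\sum_je_j\ot e^j$ of $U_0\ot U_0^*$ is $H$-coinvariant.
Let $\iota$ be the image of this element in $U\ot U_0^*$. The map
$$\psi:Y\to U\ot U_0^*,\qquad \psi(y)=\sum_jr(y\ot e_j)\ot e^j,$$
is $C$-colinear, and $\psi(1)=\iota$. Since $\iota\ne0$, there is a linear
form $f$ on $U\ot U_0^*$ with $f(\iota)=1$. The map
$U\ot U_0^*\to H$, $w\mapsto w\cf{-1}f(w\cf0)$, is $H$-colinear. It sends
$\iota$ to $1$, because $\iota$ is $H$-coinvariant. Its composite with
$\psi$ is the required map.
\end{proof}

We can now prove the main result of this section.

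\begin{theorem}\label{th:aff}
Let $H$ be a Hopf algebra of subexponential growth, $C$ a quotient Hopf
algebra of reductive type, and $B=H^{\co}$. Then:
\begin{enumerate}
\item $H$ is an injective $C$-comodule, and there is a total integral
$\varphi:C\to H$;
\item the functor $-\ot_BH:\cM_B\to\DK$ is an equivalence;
\item $H/B$ is a $C$-Galois extension, and $H$ is a faithfully flat left
$B$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix $Y$, and let $Z$ be as in Definition~\ref{de:red}. Embed $Z$ in a
finite direct sum $C^{\oplus m}$. Choose a finite dimensional subcoalgebra
$D\ni1$ of $H$ such that $Z\subseteq\pi(D)^{\oplus m}$. Then $Z$ is a
subquotient of the restriction of the $H$-comodule $V=D^{\oplus m}$. Hence
$V=P\oplus X$, with $P$ a $Y$-split comodule and $\dim X<\dim V$. The
growth condition gives \eqref{eq:key} for large $n$, so
Proposition~\ref{pr:key} provides a map $\varphi_Y$.

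The map $y\ot h\mapsto\varphi_Y(y)h$ is a colinear retraction of
$H\to Y\ot H$. Let $W$ be a finite dimensional comodule. Then
$\Ext^1_C(W,H)\to\Ext^1_C(W,Y\ot H)$ is injective for every $Y$. Passing to
the limit over $Y$, we find that $\Ext^1_C(W,H)$ embeds in
$\Ext^1_C(W,C\ot H)$, which is zero by Lemma~\ref{le:basic}(1). So $H$ is
injective, and the colinear map $k1\to H$, $1\mapsto1$, extends to $C$.

2 and 3. The canonical map sends $aS^{-1}(h_{(2)})\ot_Bh_{(1)}$ to
$\pi(h)\ot a$, so it is surjective. Since $\DK={}^C\cM_H$,
Theorem~\ref{th:sch} applies.
\end{proof}

\begin{remark}
By the computation in \cite{MM}, the formula
$\gamma(c)(d)=\varphi(S^{-1}(d)c)$ then defines a total integral
$\gamma:C\to\Hom(C,H)$ of the Doi--Koppinen datum $(H,H,C)$. For
$H=\mathcal O(G)$ and $K$ as in Example~\ref{ex:red}(2), the theorem
recovers the affineness of $G/K$.
\end{remark}

The following is the quantum Matsushima criterion.

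\begin{corollary}\label{co:mats}
Let $H$ be a co-Frobenius Hopf algebra of subexponential growth, $C$ a
quotient Hopf algebra and $B=H^{\co}$. The following are equivalent:
\begin{enumerate}
\item $C$ is co-Frobenius;
\item there is a total integral $C\to H$;
\item $-\ot_BH:\cM_B\to\DK$ is an equivalence.
\end{enumerate}
If $H$ is cosemisimple, these conditions hold if and only if $C$ is
cosemisimple.
\end{corollary}

\begin{proof}
$1)\Rightarrow2)$ is Theorem~\ref{th:aff}, and $2)\Leftrightarrow3)$ is
Theorem~\ref{th:sch}.

$2)\Rightarrow1)$ The map $c\ot h\mapsto\varphi(c)h$ shows that $H$ is a
direct summand of the injective $C$-comodule $C\ot H$. The injective hull
$E$ of the $H$-comodule $k$ is a finite dimensional summand of $H$. It is
therefore a finite dimensional injective $C$-comodule containing $k$, and
$C$ is co-Frobenius.

If $H$ is cosemisimple, then $E=k$, so 2) makes $k$ an injective
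$C$-comodule. This means that $C$ is cosemisimple. Conversely, a
cosemisimple $C$ satisfies 1).
\end{proof}

\begin{example}\label{ex:BE}
The growth condition cannot be omitted. Let $C$ be any finite dimensional
complex Hopf algebra which is not cosemisimple. The regular comodule $W=C$
is isomorphic to $W^{**}$. Hence $W\oplus W^*$ carries a nondegenerate
colinear bilinear form. Extend it orthogonally to
$W\oplus W^*\oplus\CC^2$, using the form
$\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$ on the trivial
comodule $\CC^2$, and let $E$ be the resulting matrix. Then $C$ is a
quotient of the universal Hopf algebra $\mathcal B(E)$ of this form.

By a theorem of Bichon \cite{Bi}, $\mathcal B(E)$ and $\mathcal O_q(SL_2)$
have equivalent comodule categories when
$q+q^{-1}=-\operatorname{tr}(E^{\mathsf T}E^{-1})$. The last block
contributes $t+t^{-1}$ to the trace, so we can arrange that $q$ is not a
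root of unity. Then $H=\mathcal B(E)$ is cosemisimple. The proof of
$2)\Rightarrow1)$ above did not use growth, and it shows that there is no
total integral $C\to H$.
\end{example}

\section{The vanishing theorem for quantum homogeneous spaces}
\label{se:van}

In this section $H$ is an affine Hopf algebra which is a domain of finite
Gelfand--Kirillov dimension, and $Q$ is its division ring of fractions.
Unless more is said, $C$ is any quotient module coalgebra of $H$. We keep
the notation of Section~\ref{se:growth}.

We begin with an upper bound for the number of sections of bounded degree
of an equivariant bundle. It depends on the bundle only through its rank.

\begin{proposition}\label{pr:sections}
For every finite dimensional $C$-comodule $Z$ and every $n$,
$$c(n)\,\dim\,(Z\ot H_n)^{\co}\le g(2n)\,\dim Z .$$
\end{proposition}

\begin{proof}
View $\pi(H_n)\ot Q$ as a left vector space over $Q$, of dimension $c(n)$.
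It is spanned by the elements $\rho(h)=\pi(h_{(1)})\ot h_{(2)}$ with
$h\in H_n$, since
$$S^{-1}(h_{(2)})\,\rho(h_{(1)})=\pi(h_{(1)})\ot S^{-1}(h_{(3)})h_{(2)}
=\pi(h)\ot1 .$$
Choose $h^1,\dots,h^{c(n)}\in H_n$ such that the $\rho(h^j)$ form a basis.
It suffices to show that the map
$$\bigl((Z\ot H_n)^{\co}\bigr)^{\oplus c(n)}\to Z\ot H_{2n},\qquad
(u_j)\mapsto\sum_ju_jh^j,$$
is injective. Suppose that $\sum_ju_jh^j=0$. Applying the coaction of the
Hopf module $Z\ot H$ gives $\sum_j\pi(h^j_{(1)})\ot u_jh^j_{(2)}=0$. For
$f\in Z^*$ put $a_j=(f\ot\mathrm{Id})(u_j)\in H$. Then
$\sum_ja_j\rho(h^j)=0$, so all the $a_j$ vanish. As $f$ is arbitrary, all
the $u_j$ vanish.
\end{proof}

The next statement takes the place of a dense affine open subset of $G/K$.
For residually finite dimensional noetherian Hopf algebras, this generic
part of the homogeneous space is studied in detail in \cite{Sk26}.

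\begin{proposition}\label{pr:generic}
Let $E$ be a Hopf module which is torsion-free over $H$, and let $\hat E$
be its injective hull in $\DK$. Then $\hat E$ is torsion-free and
$\hat E/E$ is torsion.
\end{proposition}

\begin{proof}
First we show that the torsion submodule $t(M)$ of any Hopf module $M$ is a
subcomodule. For a right $H$-module $N$, let $H$ act diagonally on
$C\ot N$. The module $C\ot H$ is free, through the bijection
$c\ot h\mapsto c\cdot h_{(1)}\ot h_{(2)}$. Now $Q$ is the directed union of
the free modules $a^{-1}H$, and every torsion-free module embeds in a
direct sum of copies of $Q$. Hence $C\ot N$ is torsion-free whenever $N$
is. The coaction $M\to C\ot M$ is $H$-linear, so the induced map
$M\to C\ot M/t(M)$ kills $t(M)$. This proves our assertion. In particular
$t(\hat E)$ is a subobject of $\hat E$ meeting $E$ trivially, and so it is
zero.

The torsion Hopf modules form a localizing subcategory. Let $\mathcal A$ be
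the quotient category. The quotient functor is exact and preserves direct
sums, and subobjects lift along it \cite{Ga}. The image of $H$ in
$\mathcal A$ is simple, because every proper quotient of $H$ is torsion.

A Hopf module $M$ is a quotient of $M\ot H$. As a comodule, $M$ embeds in a
direct sum of copies of $C$, so it is a subquotient of an $H$-comodule $V$.
Thus $M$ is a subquotient of the Hopf module $V\ot H$, which is a direct
sum of copies of $H$ by Lemma~\ref{le:basic}(2). It follows that every
object of $\mathcal A$ is semisimple.

The image of $E$ therefore has a complement in the image of $\hat E$. Lift
it to a subobject $N\subseteq\hat E$. Then $N\cap E$ and $\hat E/(N+E)$ are
torsion. Since $E$ is torsion-free, $N\cap E=0$. Since $E$ is essential,
$N=0$.
\end{proof}

The main step is to convert cohomology into sections. We give a name to the
conclusion that we need.

\begin{definition}
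The pair $(H,C)$ satisfies condition $(\mathrm S_i)$ if there is an integer
$a\ge1$ such that, for all large $n$, some finite dimensional $C$-comodule
$Z_n$ satisfies
$$\dim Z_n\le a\Bigl(\frac{g(an)}{n}\Bigr)^i
\qquad\mbox{and}\qquad
\dim\,(Z_n\ot H_{an})^{\co}\ge g(n)^i.$$
\end{definition}

We shall derive $(\mathrm S_i)$ from a nonzero class of degree $i$ by
lowering the degree $i$ times. At each step Proposition~\ref{pr:generic}
moves the classes to a torsion module, which multiplies the rank by about
$g(n)/n$. The isomorphism $\tau$ then multiplies the number of independent
classes by $g(n)$. The torsion modules must be controlled uniformly, and
this is where the additional hypotheses enter.

\begin{proposition}\label{pr:PI}
Suppose that $H$ satisfies a polynomial identity, and that
$\cH^i(X_0\ot H)\ne0$ for a finite dimensional comodule $X_0$. Then
$(\mathrm S_i)$ holds.
\end{proposition}

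\begin{proof}
For $0\le j\le i$ we shall construct a comodule $X_j$, a left action of the
algebra $H^{\ot j}$ on $E_j=X_j\ot H$ by endomorphisms of Hopf modules, and
a class $\xi_j\in\cH^{i-j}(E_j)$, with the following two properties.
\begin{itemize}
\item[$(\mathrm A_j)$] The annihilator of $\xi_j$ in $H^{\ot j}$ is zero.
\item[$(\mathrm B_j)$] For every finite dimensional subspace
$U\subseteq E_j$ there is an integer $a$ such that, for each $n\ge1$, we
have $H_n^{\ot j}\cdot U\subseteq X\ot H_{an}$ for some subcomodule
$X\subseteq X_j$ of dimension at most $a(g(an)/n)^j$.
\end{itemize}
For $j=0$, take any nonzero class $\xi_0$.

Assume that the data are given for some $j<i$, and put
$X_{j+1}=\hat E_j/E_j$. An endomorphism of $E_j$ extends to $\hat E_j$ by
injectivity. The extension is unique by Proposition~\ref{pr:generic}. Hence
$H^{\ot j}$ acts on the Hopf modules $\hat E_j$ and $X_{j+1}$. Since
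$\hat E_j$ is an injective comodule, the connecting map
$\cH^{i-j-1}(X_{j+1})\to\cH^{i-j}(E_j)$ is surjective. It is also
$H^{\ot j}$-linear, so a preimage $\eta$ of $\xi_j$ has zero annihilator.

On $E_{j+1}=X_{j+1}\ot H$ we let $H^{\ot j}$ act through the first factor,
and we let a new copy of $H$ act by $\lambda$. These actions commute. By
Lemma~\ref{le:basic}(3),
$$\cH^{i-j-1}(E_{j+1})\cong\cH^{i-j-1}(X_{j+1})\ot H$$
as modules over $H^{\ot j}\ot H$. So $\xi_{j+1}=\eta\ot1$ satisfies
$(\mathrm A_{j+1})$.

It remains to check $(\mathrm B_{j+1})$. A finite dimensional subspace $U$
of $E_{j+1}$ lies in $\bar W\ot H_e$ for some $e$, where $\bar W$ is the
image of a finite dimensional subcomodule $W$ of $\hat E_j$. The formula
for $\lambda$ gives
$$H_n^{\ot(j+1)}\cdot U\subseteq X'\ot H_{n+e},\qquad\mbox{where}\qquad
X'=(H_n^{\ot j}\cdot\bar W)H_{sn}.$$
Here $X'$ is a subcomodule of $X_{j+1}$, since $H_{sn}$ is a subcoalgebra.
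We have to bound its dimension.

By Posner's theorem \cite[13.6.5]{MR}, $Q$ is obtained from $H$ by
inverting the nonzero central elements. As $\hat E_j/E_j$ is torsion, there
is a central $z\ne0$ with $Wz\subseteq E_j$. As $\hat E_j$ is torsion-free,
multiplication by $z$ induces an injective map
$$\{y\in\hat E_j\mid yz\in E_j\}/E_j\longrightarrow E_j/E_jz=X_j\ot(H/zH).$$
Because $z$ is central, the domain of this map contains $X'$, and $X'$ is
sent into the image of $(H_n^{\ot j}\cdot Wz)H_{sn}$. Apply $(\mathrm B_j)$
to $Wz$. We find that $X'$ embeds in the image of $X\ot H_{(a+s)n}$ in
$X\ot(H/zH)$, where $\dim X\le a(g(an)/n)^j$. Lemma~\ref{le:tors} for
$T=H/zH$ now gives $\dim X'\le a'(g(a'n)/n)^{j+1}$, with $a'$ independent
of $n$. This completes the construction.

Finally, $\xi_i$ is a coinvariant element of $E_i$. By $(\mathrm A_i)$, the
space $H_n^{\ot i}\cdot\xi_i$ has dimension $g(n)^i$, and it consists of
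coinvariants. So $(\mathrm B_i)$ for $U=k\xi_i$ yields $(\mathrm S_i)$.
\end{proof}

Without a polynomial identity we cannot count on central denominators, and
we use a commutation property of $C$-comodules instead. A Hopf algebra $C$
is called \emph{ad-locally finite} if the right action
$y\triangleleft h=S^{-1}(h_{(2)})\,y\,h_{(1)}$ of $C$ on itself is locally
finite. This is the action which makes the regular comodule a
Yetter--Drinfel'd module. Commutative Hopf algebras and enveloping algebras
of finite dimensional Lie algebras are examples.

\begin{lemma}\label{le:kappa}
Let $C$ be a coquasitriangular or ad-locally finite Hopf algebra, and let
$Y\ni1$ be a finite dimensional subcomodule of $C$. There is a finite
dimensional subcomodule $Y'\ni1$ of $C$ such that every $C$-comodule $X$
admits a colinear map
$$\kappa_X:Y\ot X\to X\ot Y'\qquad\mbox{with}\qquad\kappa_X(1\ot x)=x\ot1 .$$
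\end{lemma}

\begin{proof}
In the coquasitriangular case take $Y'=Y$, and let $\kappa_X$ be the
braiding. In the other case take $Y'=Y\triangleleft C$. This is a
subcomodule, because
$\Delta(y\triangleleft h)=S^{-1}(h_{(3)})y_{(1)}h_{(1)}\ot
(y_{(2)}\triangleleft h_{(2)})$. Put
$\kappa_X(y\ot x)=x\cf0\ot(y\triangleleft x\cf{-1})$. Then
\begin{align*}
\rho\bigl(\kappa_X(y\ot x)\bigr)
&=x\cf{-1}S^{-1}(x\cf{-2})\,y_{(1)}x\cf{-4}\ot x\cf0\ot
(y_{(2)}\triangleleft x\cf{-3})\\
&=y_{(1)}x\cf{-1}\ot\kappa_X(y_{(2)}\ot x\cf0).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pr:braid}
Suppose that $C$ is a coquasitriangular or ad-locally finite quotient Hopf
algebra of $H$, and that $\cH^i(X_0\ot H)\ne0$ for a finite dimensional
comodule $X_0$. Then $(\mathrm S_i)$ holds.
\end{proposition}

\begin{proof}
For a subcomodule $Y\ni1$ of $C$ put $\bar Y=Y/k1$. The exact sequences
$$0\to M\to Y\ot M\to\bar Y\ot M\to0$$
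have connecting maps $\delta:\cH^m(\bar Y\ot M)\to\cH^{m+1}(M)$. Iterating
them gives maps
$$\delta^m:(\bar Y^{\ot m}\ot M)^{\co}\to\cH^m(M),$$
natural in the comodule $M$ and in $Y$, with $\delta^0$ the identity. For
$Y=C$ they are surjective, by Lemma~\ref{le:basic}(1) applied to the Hopf
algebra $C$. We can therefore fix a finite dimensional $Y$, an integer $e$
and an element
$$u\in(\bar Y^{\ot i}\ot X_0\ot H_e)^{\co}\qquad\mbox{with}\qquad
\delta^i(u)\ne0.$$

Let $Y'$ be given by Lemma~\ref{le:kappa}. The inclusion $H\to\hat H$
extends to a morphism of Hopf modules $\sigma:Y'\ot H\to\hat H$. Let $N$ be
its image, and put $T=N/H$. By Proposition~\ref{pr:generic}, $T$ is a
torsion Hopf module. The image $T_l$ of $Y'\ot H_l$ in $T$ is a
subcomodule, and Lemma~\ref{le:tors} gives a constant $a$ with
\begin{equation}\label{eq:T}
\dim T_l\le a\,g(2l)/l\qquad(l\ge1).
\end{equation}

Fix $n\ge\max(e,1)$. For a finite dimensional comodule $X$ and $m\ge0$,
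let $r_m(X)$ be the rank of
$$\delta^m:(\bar Y^{\ot m}\ot X\ot H_n)^{\co}\to\cH^m(X\ot H).$$
We claim that
\begin{equation}\label{eq:step}
r_{m-1}\bigl(X\ot T_{(s+1)n}\bigr)\ge g(n)\,r_m(X)\qquad(m\ge1).
\end{equation}

The colinear map
$(\mathrm{Id}_X\ot\sigma)(\kappa_X\ot\mathrm{Id}_H)$ restricts to the
identity of $X\ot H$. So it is the middle arrow of a morphism of exact
sequences
$$\begin{array}{ccccccccc}
0&\to&X\ot H&\to&Y\ot X\ot H&\to&\bar Y\ot X\ot H&\to&0\\
&&\|&&\downarrow&&\phantom{\psi}\downarrow\psi&&\\
0&\to&X\ot H&\to&X\ot N&\to&X\ot T&\to&0,
\end{array}$$
and $\psi(\bar Y\ot X\ot H_n)\subseteq X\ot T_n$. Let $\delta'$ be the
connecting map of the second row. Then $\delta=\delta'\psi_*$, and by
naturality
$$\delta^m=\delta'\circ\delta^{m-1}\circ
(\mathrm{Id}_{\bar Y}^{\ot(m-1)}\ot\psi).$$
Consequently $(\bar Y^{\ot(m-1)}\ot X\ot T_n)^{\co}$ has a subspace
$\Sigma$ of dimension $r_m(X)$ which $\delta^{m-1}$ maps injectively to
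$\cH^{m-1}(X\ot T)$.

Now apply the isomorphism of comodules $\tau:T\ot|H|\to T\ot H$. It maps
$T_n\ot|H_n|$ into $T_{(s+1)n}\ot H_n$. Thus $\Sigma\ot|H_n|$ is carried to
a subspace
$$\Sigma'\subseteq
\bigl(\bar Y^{\ot(m-1)}\ot X\ot T_{(s+1)n}\ot H_n\bigr)^{\co}$$
of dimension $g(n)r_m(X)$, which $\delta^{m-1}$ maps injectively to
$\cH^{m-1}(X\ot T\ot H)$. This injection factors through
$\cH^{m-1}(X\ot T_{(s+1)n}\ot H)$, and \eqref{eq:step} follows.

Since $r_i(X_0)\ge1$, applying \eqref{eq:step} $i$ times gives
$$\dim\,(Z_n\ot H_n)^{\co}=r_0(Z_n)\ge g(n)^i
\qquad\mbox{for}\qquad Z_n=X_0\ot T_{(s+1)n}^{\ot i}.$$
The required bound for $\dim Z_n$ follows from \eqref{eq:T}.
\end{proof}

We are ready to prove the quantum Grothendieck vanishing theorem.

\begin{theorem}\label{th:van}
Let $H$ be an affine Hopf algebra which is a domain of finite
Gelfand--Kirillov dimension, and let $C$ be a quotient module coalgebra of
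$H$. Assume one of the following:
\begin{enumerate}
\item $H$ satisfies a polynomial identity;
\item $C$ is a quotient Hopf algebra which is coquasitriangular or
ad-locally finite.
\end{enumerate}
Then, for every $i>\GK H-\GK C$,
$$R^i\Ind_C^H=0\qquad\mbox{and}\qquad
\cH^i(M)=0\ \mbox{ for all }M\in\DK .$$
\end{theorem}

\begin{proof}
Suppose that $\cH^i(X\ot H)\ne0$ for some comodule $X$. We may take $X$
finite dimensional. By Proposition~\ref{pr:PI} or
Proposition~\ref{pr:braid}, condition $(\mathrm S_i)$ holds. Apply
Proposition~\ref{pr:sections} to $Z_n$, with $an$ in place of $n$. For all
large $n$ we obtain
$$c(n)\,g(n)^i\le c(an)\dim\,(Z_n\ot H_{an})^{\co}
\le a\Bigl(\frac{g(an)}n\Bigr)^ig(2an).$$
This implies \eqref{eq:num} with $2a$ in place of $a$, so
$i\le\GK H-\GK C$ by Lemma~\ref{le:num}.

Thus $\cH^i(X\ot H)=0$ for all $X$ when $i>\GK H-\GK C$. The first
assertion follows from \eqref{eq:ind}, and the second from
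Lemma~\ref{le:basic}(3).
\end{proof}

The bound is attained by the classical flag varieties. The theorem also
extends to other Doi--Koppinen data, and to Hopf algebras which need not be
domains.

\begin{corollary}
Let $H$ and $C$ be as in Theorem~\ref{th:van}, and let
$i>\GK H-\GK C$.
\begin{enumerate}
\item Let $A$ be an $H$-comodule algebra with a total integral
$\varphi:H\to A$. Then $\cH^i(M)=0$ for every Doi--Koppinen module
$M\in{}^C\cM(H)_A$.
\item If $\pi$ factors through a quotient Hopf algebra $\bar H$ of $H$,
then $R^i\Ind_C^{\bar H}=0$.
\item If $H$ is cosemisimple and $C$ is a quotient Hopf algebra, then every
$C$-comodule has injective dimension at most $\GK H-\GK C$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The map $m\ot h\mapsto m\varphi(h)$ is a colinear retraction of
$M\to M\ot H$.

2. For every comodule $X$, the space $X\ot\bar H$ is an object of $\DK$.
Now use \eqref{eq:ind} for $\bar H$.

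3. The $H$-comodule $k$ is a summand of $H$, so every $C$-comodule $X$ is a
summand of $X\ot H$. Hence $\cH^i(X)=0$. For finite dimensional $W$ it
follows that $\Ext^i_C(W,X)\cong\cH^i(X\ot W^*)=0$.
\end{proof}

\begin{example}\label{ex:podles}
Hypotheses 1 and 2 of Theorem~\ref{th:van} cannot both be dropped. We use
one of the quotient coalgebras attached to Podle\'s' quantum spheres,
compare \cite{MS}. The eigenvalue computation is of the kind made by
Koornwinder \cite{Ko}.

Let $q\in\CC^*$ be not a root of unity, and let $U=U_q(\mathfrak{sl}_2)$,
with $K$ grouplike, $\Delta(E)=E\ot K+1\ot E$ and
$\Delta(F)=F\ot1+K^{-1}\ot F$. The Hopf algebra $H=\mathcal O_q(SL_2)$ is
spanned by the matrix coefficients of the simple type 1 modules $V_n$,
$n\ge0$. It is a cosemisimple noetherian domain with $\GK H=3$. Put
$t_j=q^j+q^{-j}$ and
$$y=E-q^{-1}(q-q^{-1})^2FK,\qquad x=y+t_1K .$$
Then $\Delta(x)=x\ot K+1\ot y$, so $\Delta(\CC[x])\subseteq\CC[x]\ot U$.
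The elements of $H$ vanishing on $\CC[x]$ therefore form a right ideal and
a coideal. The quotient module coalgebra $C$ is the subcoalgebra of
$\CC[x]^\circ$ spanned by the coefficients of the $V_n$, and $\pi(1)$ is
evaluation at $\varepsilon(x)=t_1$.

If $xv=t_jv$, then $x$ acts on $v\ot V_1$ by the matrix
$$\begin{pmatrix}q\,t_j&1\\-(q-q^{-1})^2&q^{-1}t_j\end{pmatrix},$$
whose eigenvalues are $t_{j+1}$ and $t_{j-1}$. Triangularizing $x$ and
using $V_n\ot V_1\cong V_{n+1}\oplus V_{n-1}$, we see by induction that the
eigenvalues of $x$ on $V_n$ are $t_{1+n},t_{n-1},\dots,t_{1-n}$. Since
$t_j=t_l$ only for $j=\pm l$, all Jordan blocks have size at most two. The
eigenvalue $t_0$ occurs on $V_1$, and for $j=0$ the matrix above is not
scalar and has the double eigenvalue $t_1$. So a block of size two with
eigenvalue $t_1$ does occur.

The component of $C$ containing $\pi(1)$ is thus dual to
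$\CC[x]/(x-t_1)^2$. Hence $\cH^i(\CC)\cong\CC$ for every $i$. The trivial
comodule is a summand of $H$, and we conclude that
$$R^i\Ind_C^H\CC\cong\cH^i(H)\ne0\qquad\mbox{for all }i\ge0.$$
Moreover, $C$ is a direct sum of duals of Frobenius algebras, so it is a
co-Frobenius coalgebra. Theorem~\ref{th:aff} therefore does not extend to
co-Frobenius quotient module coalgebras either.
\end{example}

The coalgebra in this example is not a quotient Hopf algebra, and the
following problem remains open.

\medskip
\noindent\emph{Let $H$ be an affine Hopf algebra of finite
Gelfand--Kirillov dimension, and let $C$ be any quotient Hopf algebra. Is
$R^i\Ind_C^H=0$ for all $i>\GK H-\GK C$?}

\section{Conclusions and outlooks}

For a Hopf algebra of subexponential growth, the total integral required by
the affineness criterion exists over every quantum subgroup of reductive
type. For the Hopf domains and quotients of Theorem~\ref{th:van}, the
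failure of exactness of induction is confined to degrees at most the
dimension of the homogeneous space. In both cases a comparison of growth
rates replaces the geometry of $G/K$.

Two steps would have to be improved to solve the problem above. The first
is to allow zero divisors in Lemma~\ref{le:tors} and in
Propositions~\ref{pr:sections} and~\ref{pr:generic}. The second is
Lemma~\ref{le:kappa}, which is the only place where hypothesis 2 of
Theorem~\ref{th:van} asks more of $C$ than being a quotient Hopf algebra.
It would also be interesting to know whether Theorem~\ref{th:aff} holds for
all noetherian Hopf algebras, and whether Theorem~\ref{th:van} has a
counterpart for the quantum Yetter--Drinfel'd modules of \cite{MM}.

\end{document}
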